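\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{indentfirst}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Space}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Aff}{\widehat{\mathbb{A}}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\LA}{\operatorname{LieAlgd}^{\pi,\blacksquare}_{\Delta,k/R}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Moduli}{Moduli}
\DeclareMathOperator{\Solid}{Solid}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Free}{Free}
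\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Nilpotent Deformation Theory over Ordinary and Truncated Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marlasca Aparicio has classified deformation problems over bounded nilpotent animated rings by partition Lie algebroids in ultrasolid modules. Like the Lurie--Pridham theorem, this applies only once a derived version of the problem has been supplied.

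We remove that hypothesis. For every $0\leq n\leq\infty$, deformation problems over $n$-truncated nilpotent bases are equivalent to partition Lie algebroids with cells in degrees $\geq -n$. The case $n=\infty$ is her theorem. The case $n=0$ says that every deformation problem over ordinary nilpotent rings is governed by a canonical partition Lie algebroid, in any characteristic and without finiteness conditions on the tangent spaces.

We also show that the class of bases is sharp. Once it is enlarged, the tangent complex no longer detects equivalences. Once a polynomial identity is imposed on it, Lie algebroids fail to exist, unless all the bases become square-zero.
\end{abstract}

\tableofcontents

\section{Introduction}

A deformation problem is usually met as a functor on ordinary rings: to an infinitesimal thickening $A$ of a field $k$, one assigns the groupoid of families over $A$ with a given special fibre. This is the setting of Schlessinger (\cite{Schlessinger}) and Rim (\cite{Rim}). The theorems that classify deformation problems by Lie algebras start from more data, namely a functor on animated rings.

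In this paper we classify the functors on ordinary rings themselves, and more generally the functors on $n$-truncated rings.

\begin{example}\label{ex-rep}
Let $\bar\rho:\Gamma\to \mathrm{GL}_m(k)$ be a representation of an arbitrary group and let $\Sigma\subset\Gamma$ be a subset. For an ordinary augmented $k$-algebra $A$ with nilpotent augmentation ideal, let $F(A)$ be the groupoid of lifts $\rho:\Gamma\to\mathrm{GL}_m(A)$ such that $\rho(\gamma)$ and $\bar\rho(\gamma)$ have the same characteristic polynomial for all $\gamma\in\Sigma$. Morphisms are conjugations by matrices reducing to the identity.

Over an animated ring, each of these equations becomes a piece of data, and the result depends on how the equations were listed. Our main theorem attaches to $F$ a Lie algebraic model that depends on $F$ alone.
\end{example}

The principle that Lie algebras govern deformations goes back to Deligne, Drinfeld and Goldman--Millson (\cite{GM}). For functors on Artinian animated rings, it was made into an equivalence of $\infty$-categories by Lurie (\cite{DAGX}) and Pridham (\cite{Pridham}) in characteristic zero, by Brantner--Mathew (\cite{BM}) in all characteristics, and by Brantner--Magidson--Nuiten (\cite{BMN}) over coherent base rings. Marlasca Aparicio (\cite{MA}) then replaced Artinian bases by nilpotent ones. We recall her setting.

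\begin{notation}
Let $R\to S$ be a map of ordinary commutative rings. A \emph{base} is an animated $R$-algebra $A$ over $S$ such that $\pi_i(A)=0$ for $i\gg0$ and $\pi_0(A)\to S$ is surjective with nilpotent kernel $\fm_A$. We write $\cN$ for the $\infty$-category of bases, $\cN_{\leq n}$ for the full subcategory of those with $\pi_i(A)=0$ for $i>n$, and $\cN_{\leq\infty}:=\cN$. Thus $\cN_{\leq 0}$ consists of ordinary rings. Note that $n$ bounds the homotopy groups, and not the order of nilpotence.

A \emph{surjection} is a map that is surjective on $\pi_0$. We write $h_A:=\Map_{\cN}(A,-)$ and $\Space$ for the $\infty$-category of spaces.
\end{notation}

\begin{defi}\label{def-fmp}
Let $\cA\subset\cN$ be a full subcategory that contains $S$ and is closed under pullbacks along surjections. A \emph{formal moduli problem on $\cA$} is a functor $F:\cA\to\Space$ such that
\begin{enumerate}
\item $F(S)\simeq *$.
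\item $F(A\times_CD)\simeq F(A)\times_{F(C)}F(D)$ whenever $A\to C$ and $D\to C$ are surjections.
\item $F$ is \emph{small}: it is a small colimit of corepresentable functors or, equivalently, is left Kan extended from a small full subcategory.
\end{enumerate}
These form an $\infty$-category $\Moduli(\cA)$.
\end{defi}

Suppose that $S=k$ is a field. The objects of $\Moduli(\cN)$ are then the nilpotent formal moduli problems of \cite{MA}, where condition (3) appears as accessibility (\cite{MA}, \S6). Let $\LA$ be the $\infty$-category of partition Lie algebroids in ultrasolid $k$-modules. Its objects are maps $\fg\to L_{k/R}^\vee[1]$ of ultrasolid complexes with an action of the partition Lie algebroid monad.

\begin{theorem}[\cite{MA}, \S6]\label{thm-MA}
There is an equivalence $\LA\simeq\Moduli(\cN)$, written $\fg\mapsto X_\fg$, whose inverse lifts the tangent complex.
\end{theorem}

\subsection{Truncated formal moduli problems}

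We keep $S=k$. Two notions are needed to state our result.

\begin{defi}\label{def-cells}
Let $0\leq n\leq\infty$.
\begin{enumerate}
\item A map in $\LA$ is an \emph{$n$-equivalence} if it is an isomorphism on $\pi_i$ for $i\geq-n$ and, when $n<\infty$, a monomorphism on $\pi_{-n-1}$.
\item Write $\mathbf 0$ for the initial partition Lie algebroid. For a profinite vector space $P$, \emph{attaching $i$-cells along $P$} means taking a pushout of the map
\[
\Free\bigl(P[i-1]\xrightarrow{0}L_{k/R}^\vee[1]\bigr)\longrightarrow\mathbf 0 .
\]
A partition Lie algebroid is \emph{$n$-cellular} if it is obtained from $\mathbf 0$ by a transfinite sequence of attachments of $i$-cells with $i\geq-n$.
\end{enumerate}
\end{defi}

\begin{theorem}\label{thm-main}
Let $R\to k$ be any ring map to a field, and let $0\leq n\leq\infty$. The functor
\[
\LA\longrightarrow\Moduli(\cN_{\leq n}),\qquad \fg\longmapsto X_\fg|_{\cN_{\leq n}}
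\]
has the following properties.
\begin{enumerate}
\item It restricts to an equivalence of $\infty$-categories on the $n$-cellular partition Lie algebroids.
\item It exhibits $\Moduli(\cN_{\leq n})$ as the localisation of $\LA$ at the $n$-equivalences.
\end{enumerate}
Moreover, $\fg$ is $n$-cellular if and only if every point of $X_\fg$ is induced from a point over an $n$-truncated base.
\end{theorem}

For $n=\infty$ this is Theorem~\ref{thm-MA}, which we use in the proof. The new cases are those with $n<\infty$, where the axioms on $F$ are unchanged but $F$ is given on far fewer rings. For $n=0$ and $R=k$, the unobstructed problems correspond exactly to the connective partition Lie algebras (Corollary~\ref{cor-smooth}). The proof also works over Artinian bases (Corollary~\ref{cor-art}), and gives an underived form of the Lurie--Pridham theorem.

\begin{cor}\label{cor-intro}
Let $R=k$ have characteristic zero. The $\infty$-category of formal moduli problems on ordinary Artinian bases is the localisation of the $\infty$-category of differential graded Lie algebras at the maps that are bijective on $H^i$ for $i\leq1$ and injective on $H^2$.
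\end{cor}

\subsection{Changing the class of bases}

The main step is an extension theorem, valid over any ring $S$ and for any \emph{admissible} class of bases (Definition~\ref{def-adm}). The $n$-truncated bases are admissible, and so are the $n$-truncated Artinian ones.

\begin{theorem}\label{thm-ext-intro}
Let $R\to S$ be any map of rings and let $\cA\subset\cN$ be admissible. Left Kan extension sends formal moduli problems to formal moduli problems, and defines a fully faithful functor $\Moduli(\cA)\to\Moduli(\cN)$.
\end{theorem}

One may ask whether a Lie algebraic classification exists over every reasonable class of bases. It does not. If a single base that is unbounded or not nilpotent is allowed, the ultrasolid tangent complex no longer detects equivalences (Proposition~\ref{prop-larger}). For smaller classes we prove the following.

\begin{theorem}\label{thm-sharp}
Let $R=S=k$. Let $\cV\subset\cN_{\leq0}$ be closed under subalgebras, quotients and finite products over $k$. Suppose that $\cV$ omits some Artinian base and contains some $A$ with $\fm_A^2\neq0$. Then there is a groupoid-valued formal moduli problem on $\cV$ that is not of the form $X_\fg|_{\cV}$.

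Consequently, if $\cV\subset \cN_{\leq 0}$ is defined by polynomial identities on $\fm_A$, then all formal moduli problems on $\cV$ come from partition Lie algebras if and only if $\cV=\cN_{\leq0}$ or $\fm_A^2=0$ for all $A\in\cV$.
\end{theorem}

\begin{rem}
Here is the idea behind Theorem~\ref{thm-ext-intro}. We resolve $F$ by a simplicial object of prorepresentable functors whose horn maps are smooth on $\cA$. Each term extends tautologically to $\cN$. The point is that the extended horn maps are smooth on all of $\cN$. To see this, we factor them through projections from formal affine spaces, which are built from objects of $\cA$ and yet are smooth in the derived sense. Surjections of bases then induce Kan fibrations, so geometric realisation preserves the required pullbacks.
\end{rem}

Several ingredients have precedents. Smooth resolutions by prorepresentable functors are taken from Lurie (\cite{DAGX}, \S\S1.4--1.5). Pridham (\cite{Pridham}, \S1) models derived deformation problems by simplicial left exact functors, and observes that smooth maps of pro-Artinian rings remain smooth on simplicial rings. In \cite{PridhamSchemes} he constructs derived versions of the problems that have a suitable algebraic presentation. Gaitsgory--Rozenblyum (\cite{GR}) compare classical and derived formal smoothness for ind-schemes under finiteness hypotheses.

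A groupoid-valued formal moduli problem on ordinary Artinian rings, with finite-dimensional tangent and infinitesimal automorphism spaces, is the quotient of a smooth prorepresentable groupoid (\cite{Stacks}, following \cite{Rim}). In that case, the existence of some derived extension is a quick consequence. That $0$-equivalences of differential graded Lie algebras preserve deformation groupoids is the Goldman--Millson theorem (\cite{GM}, Theorem 2.4). We do not treat set-valued functors that satisfy only Schlessinger's weaker conditions (H1) and (H2).

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec-prelim} collects facts on square-zero extensions, formal affine spaces and simplicial spaces.
\item Section~\ref{sec-adm} introduces admissible classes and compares the two notions of smoothness.
\item Section~\ref{sec-ext} proves Theorem~\ref{thm-ext-intro}.
\item Section~\ref{sec-lie} proves Theorem~\ref{thm-main} and its corollaries.
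\item Section~\ref{sec-sharp} treats the other classes of bases.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

Until the end of Section~\ref{sec-ext}, $R\to S$ is an arbitrary map of ordinary rings. Tensor products are derived.

\subsection{Elementary morphisms}

We will use the Hurewicz theorem for the cotangent complex (\cite{SAG}, Proposition 25.3.6.1). If $A\to C$ is a map of animated rings whose fibre $I$ is $i$-connective with $i\geq0$, then $L_{C/A}$ is $(i+1)$-connective, and the natural map $C\otimes_AI[1]\to L_{C/A}$ is an isomorphism on $\pi_{i+1}$.

\begin{defi}
A map $A\to C$ of bases is \emph{elementary of degree $i\geq0$} if it is the pullback of the zero section $S\to S\oplus M[i+1]$ along some map $C\to S\oplus M[i+1]$, where $M$ is an ordinary $S$-module.
\end{defi}

Such a pullback has fibre $M[i]$ and is a square-zero extension on $\pi_0$. In particular, it is a base whenever $C$ is. The next lemma is proved in (\cite{MA}, \S4) without the bound on degrees. We repeat the argument to keep track of it.

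\begin{lemma}\label{lem-dev}
Every surjection $A\to C$ in $\cN_{\leq n}$ is a finite composite of elementary morphisms of degree $\leq n$ in $\cN_{\leq n}$. If $S=k$ is a field and $A,C$ are Artinian, the modules $M$ can be taken finite-dimensional.
\end{lemma}

Here Artinian means that the homotopy groups have finite length over $\pi_0$.

\begin{proof}
The fibre $I$ is connective, bounded and $n$-truncated. If $I\neq0$, let $i$ be least with $\pi_i(I)\neq0$, and put $M=\pi_i(I)/\fm_A\pi_i(I)$. By the Hurewicz theorem, the projection $\pi_i(I)\to M$ defines a map $L_{C/A}\to M[i+1]$, and hence a map of $A$-algebras $C\to S\oplus M[i+1]$.

Let $C'\to C$ be the resulting elementary morphism. Then $C'$ is $n$-truncated and $A\to C$ factors through $C'$. The fibre of $A\to C'$ is $\fib(I\to M[i])$. Its $i$th homotopy group is $\fm_A\pi_i(I)$, and its other homotopy groups are those of $I$. As $\fm_A$ is nilpotent and $I$ is bounded, repeating this step ends the factorisation after finitely many stages.
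\end{proof}

It follows that $\cN_{\leq n}$ is closed under pullbacks along surjections, computed in animated rings.

\subsection{Formal affine spaces}

\begin{construction}
For a set $J$, let $P=\ZZ[x_j : j\in J]$ and $P_r=P/(x_j: j\in J)^r$. We view these as rings over $S$ through $x_j\mapsto0$. For a base $A$, put $A[J]_r:=A\otimes_\ZZ P_r$. This is a base and a free $A$-module. The \emph{formal affine space} on $J$ is the functor
\[
\Aff^J:\cN\to\Space,\qquad \Aff^J(D):=\Map_{/S}(P,D)\simeq\bigl(\Omega^\infty\fib(D\to S)\bigr)^J .
\]
\end{construction}

For finite $J$, the following is a form of a vanishing theorem of Quillen (\cite{Quillen}). We need it for all $J$.

\begin{prop}\label{prop-affine}
The map $\varinjlim_r\Map_{/S}(P_r,D)\to\Map_{/S}(P,D)$ is an equivalence for every base $D$. Hence
\[
\varinjlim_r h_{A[J]_r}\simeq h_A\times\Aff^J\qquad\text{for all }A\in\cN .
\]
\end{prop}

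\begin{proof}
Both sides preserve finite limits. By Lemma~\ref{lem-dev} for $D\to S$, we may assume that $D=S\oplus M[i]$. For an augmented animated ring $Q\to\ZZ$, write $\cot(Q)=L_{Q/\ZZ}\otimes_Q\ZZ$, so that
\[
\Map_{/S}(Q,S\oplus M[i])\simeq\Map_\ZZ(\cot(Q),M[i]).
\]
The cofibre of $\cot(P)\to\cot(P_r)$ is $\cot(Q_r)$, where $Q_r=P_r\otimes_P\ZZ$. It therefore suffices to show that $\cot(Q_{r+q})\to\cot(Q_r)$ factors through a $(q+1)$-connective complex for all $r,q\geq 1$.

Let $W=\ZZ^{\oplus J}$, placed in weight $1$. The homotopy groups of $Q_r$ are computed by the Koszul complex $\Lambda^*W\otimes P_r$. In weight $w>0$, this is obtained from the exact complex with terms $\Lambda^qW\otimes\Sym^{w-q}W$ by discarding the terms with $q\leq w-r$. Thus $\pi_0(Q_r)=\ZZ$, and $\pi_q(Q_r)$ is concentrated in weight $q+r-1$ for $q\geq1$. In particular, $Q_{r+1}\to Q_r$ is zero on positive homotopy groups.

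For $q\geq1$, put $Q_r\langle q\rangle=Q_r\times_{\tau_{\leq q-1}Q_r}\ZZ$, so that $Q_r\langle1\rangle=Q_r$. By the Hurewicz theorem, $\cot(Q_r\langle q\rangle)$ is $q$-connective with $q$th homotopy group $\pi_q(Q_r)$. Hence an augmented map $Q_r\langle q\rangle\to\ZZ\oplus N[q]$ is determined up to homotopy by its effect on $\pi_q$. The ring $Q_r\langle q+1\rangle$ is the fibre of the map $Q_r\langle q\rangle\to\ZZ\oplus\pi_q(Q_r)[q]$ inducing the identity on $\pi_q$. It follows that $Q_{r+1}\langle q\rangle\to Q_r\langle q\rangle$ factors through $Q_r\langle q+1\rangle$.

By iteration, $Q_{r+q}\to Q_r$ factors through $Q_r\langle q+1\rangle$, and $\cot(Q_r\langle q+1\rangle)$ is $(q+1)$-connective.
\end{proof}

\begin{cor}\label{cor-surj}
Let $A\to A'$ be a map of bases, and let $(a_j)_{j\in J}$ generate the ideal $\fm_{A'}$. For $r\gg0$, the map extends to a surjection $A[J]_r\to A'$ with $x_j\mapsto a_j$.
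\end{cor}

\begin{proof}
The extension exists by Proposition~\ref{prop-affine}. Its image $E\subset\pi_0(A')$ surjects onto $S$ and contains the $a_j$. So $\fm_{A'}^q\subset E+\fm_{A'}^{q+1}$ for all $q\geq0$, and $E=\pi_0(A')$ by nilpotence.
\end{proof}

\subsection{Simplicial spaces}

For a simplicial object $Y_\bullet$ and a simplicial set $K$, write $Y(K)=\varprojlim_{\Delta^m\to K}Y_m$. A map $Y_\bullet\to Z_\bullet$ of simplicial spaces \emph{lifts against} $K\subset\Delta^j$ if $Y_j\to Y(K)\times_{Z(K)}Z_j$ is surjective on $\pi_0$.

\begin{theorem}[\cite{MG}, \S0.1; see also \cite{SAG}, \S A.5]\label{thm-kan}
Let $f:Y_\bullet\to Z_\bullet$ be a map of simplicial spaces.
\begin{enumerate}
\item If $f$ lifts against $\partial\Delta^j\subset\Delta^j$ for all $j\geq0$, then $|f|$ is an equivalence.
\item If $f$ is a Kan fibration, meaning that it lifts against all horns $\Lambda^j_i\subset\Delta^j$ with $j\geq1$, then geometric realisation preserves every pullback of $f$.
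\end{enumerate}
\end{theorem}

\section{Admissible classes of bases}\label{sec-adm}

\subsection{Basic properties}

\begin{defi}\label{def-adm}
A full subcategory $\cA\subset\cN$ containing $S$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item If $A\to C$ is a surjection in $\cA$ and $D\to C$ is any map in $\cA$, then $A\times_CD\in\cA$.
\item Every surjection in $\cA$ is a finite composite of elementary morphisms between objects of $\cA$.
\item For every $A'\in\cA$, the ideal $\fm_{A'}$ has a generating family $(a_j)_{j\in J}$ such that $A[J]_r\in\cA$ for all $A\in\cA$ and $r\geq1$.
\end{enumerate}
\end{defi}

\begin{example}
By Lemma~\ref{lem-dev}, $\cN_{\leq n}$ is admissible for $0\leq n\leq\infty$. If $S=k$ is a field, so is the subcategory $\Art_{\leq n}\subset\cN_{\leq n}$ of Artinian bases, with $J$ finite.
\end{example}

\begin{rem}\label{rem-small}
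Every set of objects in an admissible $\cA$ lies in an essentially small admissible subcategory of $\cA$. Indeed, adjoin $S$, the pullbacks in (A1), one factorisation as in (A2) for each surjection, and the rings $A[J]_r$ for one fixed choice of $J$ for each $A'$. Repeat this countably many times.
\end{rem}

Definition~\ref{def-fmp} only involves pullbacks of two surjections. We will need the case of one.

\begin{lemma}\label{lem-onesided}
Let $\cA$ be admissible and $F\in\Moduli(\cA)$. Then $F$ preserves the pullback of a surjection $A\to C$ along any map $g:D\to C$ in $\cA$.
\end{lemma}

\begin{proof}
By (A1) and (A2), we may assume that $A\to C$ is elementary, classified by $\eta:C\to S\oplus M[i+1]$. Choose $J$ for $C$ as in (A3), and extend $g$ to a surjection $g':D'=D[J]_r\to C$. Let $\iota:D\to D'$ be the inclusion and $p:D'\to D$ the retraction $x_j\mapsto0$.

The maps $\eta g'$ and $\eta gp$ agree on $D$, and $\Aff^J(S\oplus M[i+1])$ is connected. By Proposition~\ref{prop-affine}, they become homotopic after increasing $r$. Put $E=A\times_CD$ and $E'=A\times_CD'$. Then $E'\simeq E\times_DD'$ over $D'$, where the pullback is along $p$. We obtain two diagrams of pullback squares in $\cA$ with the same left square:
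\[
\begin{tikzcd}
E\arrow{r}\arrow{d}&E'\arrow{r}\arrow{d}&E\arrow{d}&&E\arrow{r}\arrow{d}&E'\arrow{r}\arrow{d}&A\arrow{d}\\
D\arrow{r}{\iota}&D'\arrow{r}{p}&D&&D\arrow{r}{\iota}&D'\arrow{r}{g'}&C.
\end{tikzcd}
\]
Each right square is a pullback of two surjections, so $F$ preserves it. In the first diagram, the horizontal composites are equivalences, so $F$ preserves the left square. Hence $F$ preserves the outer rectangle of the second diagram.
\end{proof}

\subsection{Prorepresentable functors and smooth maps}

In this subsection $\cA$ is admissible.

\begin{defi}
A functor $\cN\to\Space$ is \emph{$\cA$-prorepresentable} if it is a small filtered colimit of functors $h_A$ with $A\in\cA$.

A map $W\to U$ of functors defined on $\cA$ or on $\cN$ is \emph{$\cA$-smooth} if
\[
W(A)\to W(C)\times_{U(C)}U(A)
\]
is surjective on $\pi_0$ for every surjection $A\to C$ in $\cA$. Equivalently, it has the right lifting property against the maps $h_C\to h_A$.
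\end{defi}

Smooth maps are stable under composition and base change. The projection $h_A\times\Aff^J\to h_A$ is $\cN$-smooth, because $\fm_D\to\fm_C$ is surjective for every surjection $D\to C$.

The $\cA$-prorepresentable functors are closed under small filtered colimits. A morphism or a cospan of them is a filtered colimit of diagrams of the same shape consisting of functors $h_A$ with $A\in\cA$ (\cite{HTT}, Proposition 5.3.5.15).

\begin{lemma}\label{lem-recog}
Let $U$ be $\cN$-prorepresentable. If every map $h_D\to U$ factors through some $h_A$ with $A\in\cA$, then $U$ is $\cA$-prorepresentable.
\end{lemma}

\begin{proof}
Write $U=\varinjlim h_{D_i}$, and factor each $h_{D_i}\to U$ through $h_{A_i}$ with $A_i\in\cA$. Let $\mathcal E$ be the $\infty$-category of maps $h_D\to U$ with $D$ among the $D_i$ and the $A_i$. It is small and filtered, with colimit $U$ (\cite{HTT}, Corollary 5.3.5.4). Every object of $\mathcal E$ maps to an object of the full subcategory where $D\in\cA$. That subcategory is therefore filtered and cofinal.
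\end{proof}

\begin{lemma}\label{lem-lift}
Let $W\to U$ be an $\cA$-smooth map of functors on $\cN$. Let $A\to A'$ be a map in $\cA$, and choose $J$ for $A'$ as in (A3). Then every commutative square from $h_{A'}\to h_A$ to $W\to U$ factors as
\[
\begin{tikzcd}
h_{A'}\arrow{r}\arrow{d}&h_A\times\Aff^J\arrow{r}\arrow{d}&W\arrow{d}\\
h_A\arrow[equal]{r}&h_A\arrow{r}&U .
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
Corollary~\ref{cor-surj} gives a tower of surjections $\dots\to A[J]_{r+1}\to A[J]_r\to A'$ of $A$-algebras, all in $\cA$. By smoothness, the map $h_{A'}\to W$ extends over $U$ to each stage in turn. The colimit is $h_A\times\Aff^J$ by Proposition~\ref{prop-affine}.
\end{proof}

The following comparison is the key to the extension theorem.

\begin{prop}\label{prop-smooth}
Let $W\to U$ be an $\cA$-smooth map of $\cA$-prorepresentable functors.
\begin{enumerate}
\item The map $W\to U$ is $\cN$-smooth.
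\item For every map $V\to U$ with $V$ $\cA$-prorepresentable, the functor $W\times_UV$ on $\cN$ is $\cA$-prorepresentable.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), write $W\to U$ as a filtered colimit of maps $h_{A'}\to h_A$ with $A,A'\in\cA$. Let $D\to C$ be a surjection in $\cN$. A lifting problem from $h_C\to h_D$ to $W\to U$ factors through some stage of this colimit. By Lemma~\ref{lem-lift}, it then factors through a projection $h_A\times\Aff^J\to h_A$. This is $\cN$-smooth, so the problem has a solution.

For (2), write $W\to U\leftarrow V$ as a filtered colimit of cospans $h_{A'}\to h_A\leftarrow h_E$ with $A,A',E\in\cA$. In $\pi_0(A'\otimes_AE)$, the images of $\fm_{A'}$ and $\fm_E$ generate a nilpotent ideal. The quotient is $\pi_0(S\otimes_AS)=S$. So each $\tau_{\leq m}(A'\otimes_AE)$ is a base, and
\[
h_{A'}\times_{h_A}h_E\simeq\varinjlim_m h_{\tau_{\leq m}(A'\otimes_AE)} .
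\]
Hence $W\times_UV$ is $\cN$-prorepresentable.

Any map $h_D\to W\times_UV$ factors through some $h_{A'}\times_{h_A}h_E$. By Lemma~\ref{lem-lift}, it then factors through
\[
(h_A\times\Aff^J)\times_{h_A}h_E\simeq h_E\times\Aff^J\simeq\varinjlim_r h_{E[J]_r},
\]
and so through some $h_{E[J]_r}$. We have $E[J]_r\in\cA$ by (A3), so Lemma~\ref{lem-recog} applies.
\end{proof}

\section{Derived extensions}\label{sec-ext}

\subsection{Smooth resolutions}

We follow the construction of (\cite{DAGX}, Proposition 1.5.8), carried out over $\cA$.

\begin{prop}\label{prop-res}
Let $\cA$ be admissible and essentially small, and let $F\in\Moduli(\cA)$. There is a simplicial object $U_\bullet$ of $\Moduli(\cA)_{/F}$ such that
\begin{enumerate}
\item each $U_j$ is a small filtered colimit of corepresentable functors on $\cA$;
\item each horn map $U_j\to U(\Lambda^j_i)$, $j\geq1$, is $\cA$-smooth;
\item $|U_\bullet(A)|\simeq F(A)$ for all $A\in\cA$.
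\end{enumerate}
\end{prop}

\begin{proof}
The subcategory $\Moduli(\cA)\subset\Fun(\cA,\Space)$ is the localisation at a set of maps between compact objects. So it is presentable, and closed under limits and filtered colimits. Its initial object is $h_S$. By Lemma~\ref{lem-onesided}, for a surjection $A\to C$ and any map $D\to C$, we have $h_A\sqcup_{h_C}h_D\simeq h_{A\times_CD}$ in $\Moduli(\cA)$.

Call a map in $\Moduli(\cA)$ a \emph{thickening} if it is a transfinite composite of pushouts of maps $h_C\to h_A$, with $A\to C$ a surjection in $\cA$. Thickenings preserve the property in (1). Indeed, an attaching map $h_C\to\varinjlim h_{D_i}$ factors through some stage, and the pushout is the colimit of the $h_{A\times_CD_i}$ from that stage on. By the small object argument (\cite{DAGX}, \S1.4), every map factors as a thickening followed by an $\cA$-smooth map.

We construct $U_\bullet$ one degree at a time (\cite{HTT}, \S A.2.9). Let $L_j$ and $M_j$ be the latching and matching objects in $\Moduli(\cA)_{/F}$, so that $L_0=h_S$ and $M_0=F$. Choose a factorisation $L_j\to U_j\to M_j$ into a thickening and an $\cA$-smooth map.

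The object $L_j$ is the colimit of the $U_i$ over the finite poset of surjections $[j]\to[i]$ with $i<j$. Add the elements of this poset in order of increasing $i$. Each addition changes the colimit by a pushout of $L_i\to U_i$. Hence $h_S\to L_j\to U_j$ is a thickening, which proves (1).

Since $\Lambda^j_i$ is weakly contractible, $U(\Lambda^j_i)$ is the same whether or not it is computed over $F$. The decomposition $\partial\Delta^j=\Lambda^j_i\sqcup_{\partial\Delta^{j-1}}\Delta^{j-1}$ shows that $M_j\to U(\Lambda^j_i)$ is a base change of $U_{j-1}\to M_{j-1}$. Composing with $U_j\to M_j$ proves (2).

Smoothness against $A\to S$ shows that $U_j(A)\to M_j(A)$ is surjective on $\pi_0$. So (3) follows from Theorem~\ref{thm-kan}(1), applied to the map from $U_\bullet(A)$ to the constant simplicial space $F(A)$.
\end{proof}

\subsection{The extension theorem}

\begin{notation}
For a small functor $F:\cA\to\Space$, write $F^{\der}:\cN\to\Space$ for its left Kan extension. Since $\cA\subset\cN$ is full, we have $F^{\der}|_{\cA}\simeq F$. We also have $\Map(F^{\der},X)\simeq\Map(F,X|_{\cA})$ for every functor $X$ on $\cN$. In particular, $F\mapsto F^{\der}$ is fully faithful.
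\end{notation}

Theorem~\ref{thm-ext-intro} is thus contained in the following statement.

\begin{theorem}\label{thm-ext}
Let $\cA$ be admissible and $F\in\Moduli(\cA)$. Then $F^{\der}\in\Moduli(\cN)$. Moreover, $F^{\der}$ is the pointwise geometric realisation of a simplicial object $V_\bullet$ such that each $V_j$ is $\cA$-prorepresentable and each map $V_j\to F^{\der}$ is $\cN$-smooth.
\end{theorem}

\begin{proof}
By Remark~\ref{rem-small}, $F$ is left Kan extended from an essentially small admissible subcategory. We may therefore assume that $\cA$ is essentially small. Take $U_\bullet$ as in Proposition~\ref{prop-res} and put $V_j=U_j^{\der}$. Left Kan extension preserves colimits and corepresentable functors. So $V_j$ is $\cA$-prorepresentable and $F^{\der}\simeq|V_\bullet|$.

We claim that, for $j\geq1$ and $0\leq i\leq j$, the functor $V(\Lambda^j_i)$ is $\cA$-prorepresentable and the map $V_j\to V(\Lambda^j_i)$ is $\cN$-smooth. We use induction on $j$.

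Build $\Lambda^j_i$ from the vertex $i$ by adding the proper faces of $\Delta^j$ that contain $i$, in order of increasing dimension. Each is attached along a horn $\Lambda^m_l\subset\Delta^m$ with $1\leq m<j$. Thus $V(\Lambda^j_i)$ is obtained from $V_0$ by finitely many base changes of the maps $V_m\to V(\Lambda^m_l)$. By induction, these are $\cA$-smooth maps of $\cA$-prorepresentable functors. So $V(\Lambda^j_i)$ is $\cA$-prorepresentable by Proposition~\ref{prop-smooth}(2).

The restriction of $V_j\to V(\Lambda^j_i)$ to $\cA$ is $U_j\to U(\Lambda^j_i)$, which is $\cA$-smooth. By Proposition~\ref{prop-smooth}(1), the map is $\cN$-smooth. This proves the claim.

Now let $D\to C$ be a surjection in $\cN$. The claim says exactly that $V_\bullet(D)\to V_\bullet(C)$ is a Kan fibration. For any map $E\to C$, prorepresentability gives
\[
V_\bullet(D\times_CE)\simeq V_\bullet(D)\times_{V_\bullet(C)}V_\bullet(E).
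\]
By Theorem~\ref{thm-kan}(2), $F^{\der}$ preserves this pullback. It is small and $F^{\der}(S)\simeq*$, so it is a formal moduli problem.

Finally, let $v\in V_0(C)$, viewed as a map to $V_\bullet(C)$ from the constant simplicial point. Let $Z_\bullet$ be the fibre of $V_\bullet(D)\to V_\bullet(C)$ over it. By Theorem~\ref{thm-kan}(2), $|Z_\bullet|$ is the fibre of $F^{\der}(D)\to F^{\der}(C)$ over the image of $v$. As $Z_0\to|Z_\bullet|$ is surjective on $\pi_0$, the map $V_0\to F^{\der}$ is $\cN$-smooth. For $j\geq1$, the map $V_j\to V(\Lambda^j_0)\to V_0$ is a composite of base changes of horn maps, so $V_j\to F^{\der}$ is $\cN$-smooth too.
\end{proof}

\begin{cor}\label{cor-image}
Let $\cA$ be admissible and $X\in\Moduli(\cN)$. Then $X\simeq F^{\der}$ for some $F\in\Moduli(\cA)$ if and only if every map $h_D\to X$ factors through some $h_A$ with $A\in\cA$, provided that $\cA=\cN_{\leq n}$ for some $n$.
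\end{cor}

\begin{proof}
The condition is necessary, because $F^{\der}$ is a pointwise colimit of functors $h_A$ with $A\in\cN_{\leq n}$.

Conversely, apply Theorem~\ref{thm-ext} to $X$ and the admissible class $\cN$, giving $X\simeq|V_\bullet|$. Given $h_D\to V_j$, the composite to $X$ factors through some $h_A$ with $A\in\cN_{\leq n}$. Apply Lemma~\ref{lem-lift} to the $\cN$-smooth map $V_j\to X$. It shows that $h_D\to V_j$ factors through $h_A\times\Aff^J$ for some $J$, and hence through some $h_{A[J]_r}$. The base $A[J]_r$ is $n$-truncated. By Lemma~\ref{lem-recog}, each $V_j$ is $\cN_{\leq n}$-prorepresentable. So $X$ is the left Kan extension of the small functor $X|_{\cN_{\leq n}}$.
\end{proof}

\section{Cellular partition Lie algebroids}\label{sec-lie}

From now on, $S=k$ is a field. Let $\Solid_k$ be the stable $\infty$-category of ultrasolid complexes. The profinite vector spaces $V^\vee$, for $V$ a $k$-vector space, are compact projective generators of its heart. Besides Theorem~\ref{thm-MA}, we use two facts from (\cite{MA}, \S\S5--6).
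\begin{enumerate}[label=(\alph*)]
\item Write $\bar\fg=\fib(\fg\to L_{k/R}^\vee[1])$. There are natural equivalences $X_\fg(k\oplus V[j])\simeq\Map_{\Solid_k}(V^\vee[-j],\bar\fg)$ for $j\geq0$. Hence
\begin{equation}\label{eq-tangent}
\pi_lX_\fg(k\oplus V[j])\cong\Hom(V^\vee,\pi_{l-j}\bar\fg).
\end{equation}
\item For all sufficiently large strong limit cardinals $\sigma$, the partition Lie algebroids whose underlying complex is $\sigma$-ultrasolid form a presentable full subcategory closed under colimits. Every object lies in one of these. The homotopy groups of a $\sigma$-ultrasolid complex are detected by the $V^\vee$ with $\dim V<\sigma$.
\end{enumerate}

We fix $n<\infty$. A map $\fg\to\fh$ is an $n$-equivalence if and only if its fibre $N$ has $\pi_i(N)=0$ for $i\geq-n-1$. As $N$ is also the fibre of $\bar\fg\to\bar\fh$, we may test this on $\bar\fg\to\bar\fh$.

The restriction of $h_D$ to $\cN_{\leq n}$ is corepresented by $\tau_{\leq n}D$, so restriction preserves small functors. By Theorem~\ref{thm-ext}, we obtain an adjunction
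\[
(-)^{\der}:\Moduli(\cN_{\leq n})\rightleftarrows\Moduli(\cN):(-)|_{\cN_{\leq n}}
\]
with fully faithful left adjoint. We identify $\Moduli(\cN)$ with $\LA$ by Theorem~\ref{thm-MA}.

The first lemma is the analogue of the Goldman--Millson theorem.

\begin{lemma}\label{lem-GM}
An $n$-equivalence $\fg\to\fh$ induces an equivalence $X_\fg(A)\to X_\fh(A)$ for every $A\in\cN_{\leq n}$.
\end{lemma}

\begin{proof}
Let $0\leq i\leq n$. By \eqref{eq-tangent}, the map of infinite loop spaces
\[
X_\fg(k\oplus V[i+1])\to X_\fh(k\oplus V[i+1])
\]
is injective on $\pi_0$ and bijective on the higher homotopy groups. So it is an inclusion of components. If $A\to C$ is elementary of degree $i$, then $X(A)$ is the fibre of $X(C)\to X(k\oplus V[i+1])$ for $X=X_\fg$ and for $X=X_\fh$. Hence the statement for $C$ implies the statement for $A$. Now apply Lemma~\ref{lem-dev} to $A\to k$.
\end{proof}

\begin{lemma}\label{lem-counit}
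For every $X\in\Moduli(\cN)$, the counit $Y:=(X|_{\cN_{\leq n}})^{\der}\to X$ is an $n$-equivalence.
\end{lemma}

\begin{proof}
The counit is an equivalence at $k\oplus V[n]$ for every $V$. By \eqref{eq-tangent}, it remains to show that the homomorphism
\[
\pi_0Y(k\oplus V[n+1])\to\pi_0X(k\oplus V[n+1])
\]
is injective. Let $\xi$ be in its kernel. As $Y$ is left Kan extended, $\xi=\eta_*(y)$ for some $A\in\cN_{\leq n}$, some $y\in Y(A)$ and some $\eta:A\to k\oplus V[n+1]$.

Let $A'\to A$ be the elementary morphism classified by $\eta$. It has fibre $V[n]$, so $A'$ is again $n$-truncated. Since $\xi$ vanishes in $X$, the image of $y$ in $X(A)$ lifts to $X(A')$. But $Y\to X$ is an equivalence at $A$ and at $A'$, so $y$ lifts to $Y(A')$. Therefore $\xi=0$.
\end{proof}

\begin{lemma}\label{lem-cells}
If $\mathfrak c$ is $n$-cellular, then $\Map(\mathfrak c,-)$ sends $n$-equivalences to equivalences. Every $\fg\in\LA$ receives an $n$-equivalence from an $n$-cellular object.
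\end{lemma}

\begin{proof}
Let $c_{P,i}$ be the map in Definition~\ref{def-cells}(2), and let $f:\fg\to\fh$ have fibre $N$. By the free--forgetful adjunction, the space of commutative squares from $c_{P,i}$ to $f$ is $\Map_{\Solid_k}(P[i-1],N)$. The space $\Map(\mathbf 0,\fg)$ of diagonals is contractible.

If $f$ is an $n$-equivalence and $i\geq-n$, the space of squares is contractible too. So $f$ is right orthogonal to $c_{P,i}$, and hence to $\mathbf 0\to\mathfrak c$. This is the first assertion.

Conversely, if $f$ has the right lifting property against $c_{P,i}$, then $\Hom(P,\pi_{i-1}N)=0$. Choose $\sigma$ for $\fg$ as in (b). Apply the small object argument to $\mathbf 0\to\fg$ and the set of maps $c_{V^\vee,i}$ with $\dim V<\sigma$ and $i\geq-n$. It gives a factorisation $\mathbf 0\to\mathfrak c\to\fg$ with $\mathfrak c$ $n$-cellular and $\mathfrak c\to\fg$ an $n$-equivalence.
\end{proof}

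\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $n=\infty$, the $n$-equivalences are the equivalences. The proof of Lemma~\ref{lem-cells}, with cells of all degrees, shows that every object is cellular. The statement is then Theorem~\ref{thm-MA}. So let $n<\infty$.

Call $\fg$ \emph{colocal} if $\Map(\fg,-)$ inverts the $n$-equivalences. An $n$-equivalence between colocal objects is an equivalence, by the Yoneda lemma. The $n$-cellular objects are colocal by Lemma~\ref{lem-cells}. The objects $F^{\der}$ are colocal by adjunction and Lemma~\ref{lem-GM}.

By Lemma~\ref{lem-cells}, each $F^{\der}$ receives an $n$-equivalence from an $n$-cellular object, so it is $n$-cellular. By Lemma~\ref{lem-counit}, each $n$-cellular object receives an $n$-equivalence from some $F^{\der}$, so it is of that form. Thus the essential image of $(-)^{\der}$ consists exactly of the $n$-cellular objects. This proves (1). Together with Corollary~\ref{cor-image}, it also proves the last assertion.

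Restriction has a fully faithful left adjoint, so it is the localisation at the counit maps. These are $n$-equivalences by Lemma~\ref{lem-counit}, and restriction inverts all $n$-equivalences by Lemma~\ref{lem-GM}. This proves (2).
\end{proof}

\begin{rem}
Let $\fg$ be the $n$-cellular model of $F$, and suppose that $F\simeq X_\fh|_{\cN_{\leq n}}$ for some other $\fh$. The counit gives a canonical $n$-equivalence $\fg\to\fh$. So $X_\fg$ is initial among the derived versions of $F$, and its obstruction space $\pi_{-n-1}\bar\fg$ embeds in that of any other.
\end{rem}

Suppose now that $R=k$, so that $h_k\simeq *$. Call $F\in\Moduli(\cN_{\leq0})$ \emph{unobstructed} if $F(A)\to F(C)$ is surjective on $\pi_0$ for every surjection $A\to C$.

\begin{cor}\label{cor-smooth}
The equivalence of Theorem~\ref{thm-main} identifies unobstructed formal moduli problems on ordinary nilpotent $k$-algebras with connective ultrasolid partition Lie algebras.
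\end{cor}

\begin{proof}
Let $F$ be unobstructed. Every point of $F^{\der}$ is induced from an ordinary base. By Lemma~\ref{lem-lift} for $F^{\der}\to h_k$, it therefore factors through some $\Aff^J$. For $j\geq1$ the space $\Aff^J(k\oplus V[j])$ is connected, so $F^{\der}(k\oplus V[j])$ is connected. By \eqref{eq-tangent}, the associated partition Lie algebra is connective.

Conversely, let $\fg$ be connective. By \eqref{eq-tangent} and Lemma~\ref{lem-dev}, the map $X_\fg\to h_k$ is $\cN$-smooth, so its restriction is unobstructed. By Lemma~\ref{lem-lift}, every point of $X_\fg$ factors through some $\Aff^J$, and hence is induced from an ordinary base $k[J]_r$. So $\fg$ is $0$-cellular.
\end{proof}

\begin{cor}\label{cor-art}
Let $R=k$ be any field. Then $\Moduli(\Art_{\leq n})$ is equivalent to the $\infty$-category of partition Lie algebras in $k$-modules that are built from cells of degree $\geq-n$. It is also the localisation of the $\infty$-category of all partition Lie algebras at the $n$-equivalences.
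\end{cor}

\begin{proof}
The left Kan extension of $F\in\Moduli(\Art_{\leq n})$ to $\Art_{\leq\infty}$ is the restriction of $F^{\der}$. By Theorem~\ref{thm-ext}, it is a formal moduli problem. By \cite{BM}, $\Moduli(\Art_{\leq\infty})$ is equivalent to the presentable $\infty$-category of partition Lie algebras, and \eqref{eq-tangent} holds for finite-dimensional $V$. Lemmas~\ref{lem-GM}--\ref{lem-cells} and the proof of parts (1) and (2) of Theorem~\ref{thm-main} now apply word for word, with $V$ and $P$ finite-dimensional.
\end{proof}

In characteristic zero, a partition Lie algebra is the shift $\fg=L[1]$ of a differential graded Lie algebra, so that $\pi_i(\fg)=H^{1-i}(L)$. Taking $n=0$ gives Corollary~\ref{cor-intro}.

\section{Other classes of bases}\label{sec-sharp}

\subsection{Larger classes}

Let $\mathcal C$ be the $\infty$-category of all animated $R$-algebras with a surjection to $k$. We extend the notation $h_A$ and $\fm_A$ to $\mathcal C$.

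\begin{prop}\label{prop-larger}
Let $A\in\mathcal C$ be unbounded or not nilpotent. There is a map $\widehat h_A\to h_A$ of small functors on $\mathcal C$, both preserving the final object and pullbacks along surjections, that is an equivalence on $\cN$ but not at $A$.
\end{prop}

In particular, this map is an equivalence on ultrasolid tangent complexes, but is not an equivalence over any class of bases containing $A$.

\begin{proof}
Choose a map $P=\ZZ[x_j: j\in J]\to A$ sending the variables to generators of $\fm_A$. Put $A_r=\tau_{\leq r}(A\otimes_PP_r)$, which lies in $\cN$, and put $\widehat h_A=\varinjlim_rh_{A_r}$. For $D\in\cN$, Proposition~\ref{prop-affine} gives
\[
\widehat h_A(D)\simeq h_A(D)\times_{\Map_{/k}(P,D)}\varinjlim_r\Map_{/k}(P_r,D)\simeq h_A(D).
\]
If the identity of $A$ came from $\widehat h_A(A)$, then $A$ would be a retract of some $A_r$, and so would lie in $\cN$.
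\end{proof}

\subsection{Smaller classes}

Let $R=k$, and let $\cV$ satisfy the hypotheses in the first part of Theorem~\ref{thm-sharp}. We write $k[\epsilon]$ for the dual numbers and $k[\epsilon_1,\epsilon_2]$ for their tensor square.

\begin{lemma}\label{lem-classes}
\leavevmode
\begin{enumerate}
\item There is an $N$ such that $a^N=0$ for all $A\in\cV$ and $a\in\fm_A$.
\item We have $k[\epsilon_1,\epsilon_2]\in\cV$.
\item If $k$ has characteristic zero, there is a $d\geq2$ such that $\fm_A^{d+1}=0$ for all $A\in\cV$, and $\cV$ contains every ordinary Artinian base with this property.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, $\cV$ contains $k[t]/t^N$ for every $N$. Given $m$ and $r\geq2$, put $M=r^{m+1}$. The substitution $x_i\mapsto t^{M+r^i}$ sends the monomials of degree $<r$ to distinct powers of $t$ with exponent $<rM$, and all other monomials into $(t^{rM})$. So it embeds $k[x_1,\dots,x_m]/(x_1,\dots,x_m)^r$ in $k[t]/t^{rM}$. Then $\cV$ contains every ordinary Artinian base, contrary to assumption.

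For (2), passing to a quotient gives $A\in\cV$ with $\fm_A^3=0$ and elements $a,b\in\fm_A$ with $ab\neq0$. Let $E\subset A\times_kA\times_kA$ be generated by $u=(a,a,0)$ and $v=(b,0,b)$. The ideal $(u^2,v^2)$ is spanned by $(a^2,a^2,0)$ and $(b^2,0,b^2)$, so it does not contain $uv=(ab,0,0)$. Every nonzero ideal of $k[\epsilon_1,\epsilon_2]$ contains $\epsilon_1\epsilon_2$. Hence $E/(u^2,v^2)\cong k[\epsilon_1,\epsilon_2]$.

For (3), polarisation shows that $\fm_A^e$ is spanned by the $e$th powers of elements of $\fm_A$. By (1), there is a largest $d$ with $\fm_A^d\neq0$ for some $A\in\cV$. Then $d\geq2$ and $k[t]/t^{d+1}\in\cV$. As $k$ is infinite, finitely many linear substitutions embed $k[x_1,\dots,x_m]/(x_1,\dots,x_m)^{d+1}$ in a product of copies of $k[t]/t^{d+1}$.
\end{proof}

Both of our examples are action groupoids $A\mapsto Z(A)/\!/G(A)$, where $Z$ and $G$ preserve pullbacks, $Z(k)=G(k)=*$, and the group functor $G$ preserves surjections. Such a functor satisfies conditions (1) and (2) of Definition~\ref{def-fmp}. Our examples also preserve filtered unions, so they are left Kan extended from the Artinian members of $\cV$ and are small.

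The first example uses the classical fact that, in positive characteristic, a derivation need not preserve the radical of a Lie algebra (\cite{Jacobson}, Chapter III).

\begin{prop}\label{prop-charp}
If $k$ has characteristic $p>0$, some groupoid-valued formal moduli problem on $\cV$ does not extend to $\cN$.
\end{prop}

\begin{proof}
Take $N$ as in Lemma~\ref{lem-classes}(1), a power $q\geq \max(N,p)$ of $p$, and an integer $m\geq2$ prime to $p$. Put $\mathcal O=k[x]/x^q$. For $A\in\cV$, the additive group $\fm_A$ acts on $\mathcal O\otimes A$ by $x\mapsto x+a$, because $a^q=0$. Define
\[
G(A)=\ker\bigl(\mathrm{SL}_m(\mathcal O\otimes A)\to\mathrm{SL}_m(\mathcal O)\bigr)\rtimes\fm_A,\qquad F(A)=BG(A).
\]
Commutators in $G(k[\epsilon_1,\epsilon_2])$ give $G(k[\epsilon])$ the structure of the Lie algebra
\[
\mathfrak l=(\mathfrak{sl}_m\otimes\mathcal O)\rtimes k\partial,\qquad\partial=d/dx .
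\]

Suppose that $F\simeq X|_{\cV}$ with $X\in\Moduli(\cN)$. For an ordinary Artinian base $A$, let $G'(A)=\Omega X(A)$, based at the image of $X(k)$. We have $\Omega X(k\oplus k[1])\simeq X(k[\epsilon])\simeq B\mathfrak l$. So a surjection $A\to C$ with one-dimensional kernel gives a fibre sequence
\[
G'(A)\to G'(C)\to B\mathfrak l .
\]
By induction, $G'$ takes values in discrete groups and preserves surjections. It preserves pullbacks along surjections by Lemma~\ref{lem-onesided}, and its tangent space is finite-dimensional. By Schlessinger's theorem (\cite{Schlessinger}), it is prorepresented by a power series ring. Thus $G'$ is a formal Lie group. It agrees with $G$ on $k[\epsilon_1,\epsilon_2]$ and its subalgebras, so its Lie algebra is $\mathfrak l$.

By smoothness, $\partial\in G'(k[t]/t^2)$ lifts to some $\gamma\in\varprojlim_r G'(k[t]/t^r)$. Then $\Ad(\gamma)=1+t\ad(\partial)+\cdots$ is an automorphism of the Lie algebra $\mathfrak l\otimes k[[t]]$.

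Over $K=k((t))$, the derived algebra of $\mathfrak l\otimes K$ is $\mathfrak{sl}_m\otimes\mathcal O\otimes K$. Put $\mathfrak r=\mathfrak{sl}_m\otimes x\mathcal O$. Then $\mathfrak r\otimes K$ is a nilpotent ideal of the derived algebra with simple quotient $\mathfrak{sl}_m(K)$, so it is the radical of the derived algebra. It is therefore preserved by $\Ad(\gamma)$. Taking the coefficient of $t$ gives $[\partial,\mathfrak r]\subset\mathfrak r$. This is false, since $[\partial,Y\otimes x]=Y\otimes1$.
\end{proof}

The second example uses the familiar fact that the kernel of a Kodaira--Spencer map is closed under brackets.

\begin{prop}\label{prop-char0}
If $k$ has characteristic zero, some groupoid-valued formal moduli problem on $\cV$ does not extend to $\cN$.
\end{prop}

\begin{proof}
Take $d$ as in Lemma~\ref{lem-classes}(3). For $A\in\cV$, let the additive group $\fm_A\times\fm_A$ act on $\fm_A\times\fm_A\times\fm_A$ by
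\[
(s,t)\cdot(a,b,c)=(a,\;b+sa,\;c+ta^{d-2}b).
\]
This is an action, since the error term $t'sa^{d-1}$ lies in $\fm_A^{d+1}=0$. Let $F(A)$ be the action groupoid, and suppose that $F\simeq X|_{\cV}$ with $X\in\Moduli(\cN)$. As $X(k[\epsilon])$ is $1$-truncated, induction on length shows that $X$ takes values in groupoids on all ordinary Artinian bases.

Let $C=k[x,y,z]/(x,y,z)^d$ and $\xi=(x,y,z)\in F(C)$. For an ordinary Artinian base $E$, let $\xi_E\in X(C\otimes E)$ be the image of $\xi$. Let $H(E)$ be the group of pairs $(\theta,\phi)$, where $\theta$ is an $E$-algebra automorphism of $C\otimes E$ and $\phi:\theta_*\xi_E\to\xi_E$ is an isomorphism, both reducing to the identity over $C$. The functor $H$ preserves pullbacks along surjections, because $C\otimes-$ and $X$ do.

Let $\mathcal K$ be the set of derivations $v$ of $C$ such that $1+\epsilon v$ lifts to $H(k[\epsilon])$. We claim that $\mathcal K$ is closed under brackets. Given $v,w\in\mathcal K$, take lifts in $H(k[\epsilon_1])$ and $H(k[\epsilon_2])$, and form their commutator in $H(k[\epsilon_1,\epsilon_2])$. It becomes trivial over $E_0=k[\epsilon_1]\times_kk[\epsilon_2]$. So it comes from $H$ of the ring
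\[
k[\epsilon_1,\epsilon_2]\times_{E_0}k\cong k[\epsilon],\qquad\epsilon=\epsilon_1\epsilon_2 .
\]
Its underlying automorphism is $1+\epsilon[v,w]$, which proves the claim.

Now $C$ and $C\otimes k[\epsilon]$ lie in $\cV$, so $\mathcal K$ can be computed from $F$. The formula for the action gives
\[
\mathcal K=C\cdot x\partial_y+C\cdot x^{d-2}y\,\partial_z .
\]
Both displayed derivations preserve $(x,y,z)$, so they are defined on $C$. Their bracket is $x^{d-1}\partial_z$. It does not lie in $\mathcal K$, since $x^{d-1}$ is not a multiple of $x^{d-2}y$ in $C$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
The first part follows from Propositions~\ref{prop-charp} and~\ref{prop-char0}.

Now let $\cV$ be defined by polynomial identities on $\fm_A$. It is closed under subalgebras, quotients and finite products. Every ordinary base is the filtered union of its Artinian subalgebras. So if $\cV$ contains all ordinary Artinian bases, then $\cV=\cN_{\leq0}$, and Theorem~\ref{thm-main} applies. By the first part, it remains to treat the case where $\fm_A^2=0$ throughout $\cV$.

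The case $\cV=\{k\}$ is trivial. Otherwise the identities hold in $k[\epsilon]$, so they have no linear terms, and $\cV$ consists of all the algebras $k\oplus V$. Given $F\in\Moduli(\cV)$, define $F'(A)=F(k\oplus\fm_A)$ for $A\in\cN_{\leq0}$, with the zero multiplication on $\fm_A$. This functor preserves the required pullbacks. It is small, because the construction preserves colimits and turns corepresentable functors into formal affine spaces. So $F'$ is a formal moduli problem on $\cN_{\leq0}$ that restricts to $F$, and Theorem~\ref{thm-main} gives a partition Lie algebra for it.
\end{proof}

\end{document}
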